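\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\lm}{\operatorname{lm}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Cor}{\operatorname{Cor}}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\newenvironment{proof}{\par\medskip\noindent{\bf Proof}\ \ }{\hfill$\Box$\par\medskip}

\begin{document}
\title{\bf Involutive-Like Bases of Optimal Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gerdt and Blinkov showed that a noetherian, continuous and constructive
involutive division leads to an involutive basis of every polynomial ideal.
This is a Gr\"obner basis with redundant elements. We obtain the same
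conclusion with redundancy of the least possible order. We construct a division
which, like Janet-like division, uses non-multiplicative powers, and we give a
completion algorithm for it that terminates for every ideal and every admissible
ordering. The resulting basis is unique and is contained in every Janet-like,
Janet, Thomas and Pommaret basis of the ideal. If the number $n$ of variables is
fixed and the reduced Gr\"obner basis has $m$ elements, then the new basis has
$O(m^{\lfloor n/2\rfloor})$ elements. No division achieves a smaller order, and
Janet-like bases may need order $m^{n-1}$ elements however the variables are
ordered. Moreover, every division satisfying the axioms of Gerdt and Blinkov is
quadratically worse than the new one on some squarefree ideal.
\end{abstract}

\section{Introduction}
\noindent
In Buchberger's theory~\cite{Buch} a term may be reduced by any basis element
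whose leading monomial divides it. The involutive approach permits only one
reductor for each term. It originates in the work of Janet~\cite{Janet} on
differential equations and was carried over to polynomial ideals by Zharkov and
Blinkov~\cite{ZB}. Gerdt and Blinkov~\cite{GB} axiomatized the rules for
choosing the reductor under the name of involutive divisions. Their main result
is that a noetherian, continuous and constructive division yields a finite
involutive basis of every ideal, and that this basis can be found by reducing
non-multiplicative prolongations. An involutive basis is a Gr\"obner basis with
extra elements, and their theorem does not control how many.

Much later work has aimed at making these bases smaller. Minimal involutive
bases were introduced in~\cite{GBmin}, and Apel~\cite{Apel} allowed the division
to be adapted to the current set of monomials; see also~\cite{Seiler,Ceria}.
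Gerdt and Blinkov~\cite{GBalex} found divisions which are heuristically better
than that of Janet. They also introduced Janet-like division~\cite{GBlike},
which improves on Janet division by replacing non-multiplicative variables with
non-multiplicative powers. Hashemi, Orth and Seiler~\cite{HOS} developed this
idea into a theory of involutive-like divisions. Degree bounds for Janet and
Pommaret bases are given in~\cite{HPS}. We are not aware of any division whose
bases have been shown to have an optimal number of elements.

Here we construct such a division and call it Scarf division (Sect.3 and 4). It
is noetherian, continuous and constructive, so that involutivity can be tested
on prolongations (Sect.8). A completion algorithm computes the unique monic
Scarf basis of any ideal for any admissible ordering (Sect.9,
Theorem~\ref{main}). This basis is a subset of every monic Janet-like, Janet,
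Thomas or Pommaret basis of the ideal (Sect.5). If there are $n$ variables and
the reduced Gr\"obner basis has $m$ elements, then the Scarf basis has at most
\begin{equation}\label{phi}
\Phi(m,n)=\binom{m+\lfloor n/2\rfloor}{m}+\binom{m+\lfloor (n-1)/2\rfloor}{m}-1
\end{equation}
elements (Sect.6). For fixed $n$ this is of order $m^{\lfloor n/2\rfloor}$, and
we prove that no involutive-like division has a worst case of smaller order. For
generic initial ideals the size is optimal ideal by ideal, up to a factor
depending only on $n$. By contrast, we exhibit ideals whose Scarf basis has
exactly $m$ elements while every Janet-like basis has order $m^{n-1}$ elements
or more. In three variables, for instance, the worst case drops from quadratic
to at most $2m+1$.

Scarf division departs from the axioms of~\cite{GB} in two respects. It uses
powers, and it satisfies the last of those axioms, the filter axiom, only for
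subsets which generate the same ideal. We show (Sect.7) that without powers
there is no bound at all in terms of $m$ and $n$. We also show that every
division satisfying the full filter axiom needs at least $m+(m-1)^2/8$ elements
on some squarefree ideal whose Scarf basis has $m=2\lfloor n/2\rfloor-1$
elements.

The underlying geometry is known. Kaplan, Rubin, Sharir and Verbin~\cite{KRSV}
cut a union of $m$ orthants into $O(m^{\lfloor n/2\rfloor})$ boxes; an explicit
description is in~\cite{LKF}. The boxes are indexed by the primitive sets of
Scarf~\cite{Scarf}, which Bayer, Peeva and Sturmfels~\cite{BPS} brought into the
theory of monomial ideals. Sect.3 is a self-contained version of that
decomposition, with ties broken by cyclic lexicographical orderings in the
manner of~\cite{Scarf}, and the count~(\ref{phi}) rests on~\cite{BPS}. What we
add is the division with its completion algorithm, the containment in Janet-like
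bases, and the lower bounds for other divisions.

\section{Preliminaries}
\noindent
Let $R=K[x_1,\ldots,x_n]$, where $K$ is any field and $n\geq2$. We use the
following notation.

\medskip\noindent
\hspace*{0.5cm}$\M$ is the set of monomials, and $U,V$ are nonempty finite subsets of $\M$.\\
\hspace*{0.5cm}$\deg_i u$ is the exponent of $x_i$ in $u$.\\
\hspace*{0.5cm}$C(U)$ is the set of all multiples in $\M$ of elements of $U$.\\
\hspace*{0.5cm}$I$ is a nonzero monomial ideal, identified with its set of monomials.\\
\hspace*{0.5cm}$\succ$ is an admissible ordering, and $\lm(f)$ is the leading monomial of $f$.\\
\hspace*{0.5cm}$Id(F)$ is the ideal generated by $F\subset R$.

\medskip\noindent
A {\em box} with {\em corner} $u\in\M$ is a set
$$\{\,uw\mid w\in\M,\ \deg_i w<p_i\ \ (1\leq i\leq n)\,\},\qquad
p_i\in\{1,2,\ldots,\infty\}.$$

\begin{definition}{\em (Cf.~\cite{HOS}.) An {\em involutive-like division} $L$
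assigns to every $U$ and every $u\in U$ a box $B_L(u,U)$ with corner $u$, in
such a way that any two boxes belonging to the same $U$ are disjoint or nested.
We call $u$ an {\em $L$-divisor} of the monomials in its box. The powers
$x_i^{p_i}$ with $p_i<\infty$ are {\em non-multiplicative} for $u$, and the
products $ux_i^{p_i}$ are its {\em non-multiplicative prolongations}. The union
of the boxes is denoted by $C_L(U)$. If $C_L(U)=C(U)=I$, then $U$ is an
{\em $L$-involutive set} for $I$.}
\end{definition}
A multiple of $u$ lies outside $B_L(u,U)$ if and only if it is divisible by a
non-multiplicative prolongation of $u$. The involutive divisions of
\cite[Definition 3.2]{GB} are exactly the involutive-like divisions for which
all non-multiplicative powers are variables and the {\em filter axiom} holds:
\begin{equation}\label{filter}
u\in V\subseteq U\ \Longrightarrow\ B_L(u,U)\subseteq B_L(u,V).
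\end{equation}

\begin{definition}{\em For $u,v\in U$ write $u\to v$ if $v$ is an $L$-divisor of
a non-multiplicative prolongation of $u$. The division $L$ is {\em continuous}
if this relation has no cycles, for any $U$. It is {\em noetherian} if every $U$
is contained in an $L$-involutive set for $C(U)$. A continuous division is
{\em strongly constructive} if $B_L(w,U\cup\{w\})\subseteq C_L(U)$ whenever
$w\in C_L(U)$.}
\end{definition}
The first two notions are those of~\cite{GB}. The third implies constructivity
in the sense of \cite[Definition 4.12]{GB}, which only requires this box to miss
certain monomials outside $C_L(U)$.

\begin{definition}{\em {\em Janet-like division}~\cite{GBlike}. For $u\in U$ put
$$e_i(u)=\min\{\,\deg_i v\mid v\in U,\ \deg_i v>\deg_i u,\
\deg_j v=\deg_j u\ \ (j<i)\,\},$$
with $\min\emptyset=\infty$. The box of $u$ consists of all $t$ such that
$\deg_i u\leq\deg_i t<e_i(u)$ for every $i$.}
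\end{definition}
Janet division is obtained from this by replacing each non-multiplicative power
of $x_i$ by $x_i$. Hence every Janet involutive set is Janet-like involutive.

\begin{lemma}\label{prefix}
Let $u,v\in U$, and let $v$ be a Janet-like divisor of $t$. If
$\deg_j u\leq\deg_j t<e_j(u)$ for all $j\leq k$, then $\deg_j v=\deg_j u$ for
all $j\leq k$.
\end{lemma}
\begin{proof}
Suppose that $u$ and $v$ first differ at an index $j\leq k$. If
$\deg_j v>\deg_j u$, then $\deg_j t\geq\deg_j v\geq e_j(u)$. If
$\deg_j v<\deg_j u$, then $\deg_j t<e_j(v)\leq\deg_j u$. Both contradict the
hypothesis.
\end{proof}

\section{Cells of a Monomial Ideal}
\noindent
Let $<_i$ be the lexicographical ordering which compares the exponents of
$$x_i,\ x_{i-1},\ \ldots,\ x_1,\ x_n,\ \ldots,\ x_{i+1}$$
in this sequence, a smaller exponent giving a smaller monomial. These $n$
orderings are unrelated to $\succ$. We adjoin a symbol $\infty$ which exceeds
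every monomial in each of them, and put $\deg_i\infty=\infty$. From now on $A$
denotes the minimal generating set of $I$.

\begin{definition}{\em Let $t\in I$ and $A_n=A$. For $i=n,n-1,\ldots,1$ proceed
as follows. Call $w$ an {\em $i$-candidate} for $t$ if $w\in A_i$ and
$\deg_k w\leq\deg_k t$ for all $k<i$. Let $g_i=g_i(t)$ be the $<_i$-least
$i$-candidate, or $\infty$ if there is none, and put
$$A_{i-1}=\{\,w\in A_i\mid w<_i g_i\,\}.$$
The sequence $(g_n,\ldots,g_1)$ is the {\em label} of $t$. Two different labels
are compared by $<_i$ at the largest index $i$ where they differ.}
\end{definition}

\begin{lemma}\label{label}
The label of $t\in I$ has the following properties.
\begin{enumerate}
\item[(i)] $g_n$ is the $<_n$-least element of $A$ dividing $t$.
\item[(ii)] $\deg_i g_i>\deg_i t$ for $i<n$.
\item[(iii)] If $g_i\neq\infty$, then $g_i<_j g_j$ for all $j\neq i$.
\item[(iv)] $A_0=\emptyset$, that is, no $w\in A$ satisfies $w<_j g_j$ for all $j$.
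\end{enumerate}
\end{lemma}
\begin{proof}
(i) Every generator dividing $t$ is an $n$-candidate, and there is such a
generator. Hence $\deg_n g_n\leq\deg_n t$, and so $g_n$ divides $t$.

(ii) Otherwise $g_i$ would be an $(i+1)$-candidate. This is impossible, since
$g_i\in A_i$ gives $g_i<_{i+1}g_{i+1}$.

(iii) For $j>i$ this follows from $g_i\in A_i$. For $j<i$ we have
$\deg_j g_i\leq\deg_j t<\deg_j g_j$ by (ii).

(iv) Every element of $A_1$ is a $1$-candidate.
\end{proof}
Define the monomial $c(t)$ by
$$\deg_n c(t)=\deg_n g_n,\qquad
\deg_k c(t)=\max\{\,\deg_k g_i\mid i>k,\ g_i\neq\infty\,\}\quad(k<n),$$
and define the {\em cell} of $t$ by
$$Z(t)=\{\,s\in\M\mid c(t)\mbox{ divides }s,\ \ \deg_k s<\deg_k g_k\ \ (k<n)\,\}.$$
By Lemma~\ref{label}(i),(ii) and the definition of a candidate, $t\in Z(t)$.
Thus $Z(t)$ is a box with corner $c(t)$. It is found by $n$ passes through $A$,
that is, by $O(n^2|A|)$ comparisons of exponents.

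\begin{proposition}\label{cells}
The cell $Z(t)$ is the set of all monomials in $I$ with the same label as $t$.
Thus the cells partition $I$ into finitely many boxes, linearly ordered by their
labels. A multiple of $t$ lies in $Z(t)$ or in an earlier cell.
\end{proposition}
\begin{proof}
If $s\in I$ has the label of $t$, then $s\in Z(s)=Z(t)$. Conversely, let
$s\in Z(t)$. Then $g_n$ divides $s$, so $s\in I$. Assume that $g_j(s)=g_j$ for
all $j>i$, so that $A_i$ is the same set for $s$ and for $t$. If
$g_i\neq\infty$, then $g_i$ is an $i$-candidate for $s$ because $c(t)$ divides
$s$. Let $w\in A_i$ with $w<_i g_i$. By Lemma~\ref{label}(iv), applied to $t$,
there is $k<i$ with $g_k\leq_k w$. Then
$\deg_k w\geq\deg_k g_k>\deg_k s$, so $w$ is not an $i$-candidate for $s$.
Hence $g_i(s)=g_i$, and by descending induction the labels agree.

Now let $t$ divide $s$, and let $i$ be the largest index where their labels
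differ. The set $A_i$ is the same for both, and every $i$-candidate for $t$ is
one for $s$. Therefore $g_i(s)<_i g_i(t)$.
\end{proof}
We denote by $\Cor(I)$ the set of corners of the cells. It contains $A$, since
$c(t)$ lies in $I$ and divides $t$.

\begin{example}{\em Let $A=\{xy,y^2,z\}$ and $(x_1,x_2,x_3)=(x,y,z)$. There are
four cells.
\begin{center}
\begin{tabular}{|c|c|c|}\hline\hline
label $(g_3,g_2,g_1)$ & corner & non-multiplicative powers\\ \hline
$(xy,\infty,\infty)$ & $xy$ & $-$\\
$(y^2,\infty,xy)$ & $y^2$ & $x$\\
$(z,xy,\infty)$ & $xz$ & $y$\\
$(z,y^2,xy)$ & $z$ & $x,\ y^2$\\ \hline\hline
\end{tabular}
\end{center}
By \cite[Example 4.16]{GB}, the minimal Janet and Thomas bases of this ideal
have five and nine elements, and there is no finite Pommaret basis.}
\end{example}

\section{Scarf Division}
\noindent
The box of a corner will be its cell. A division must also assign boxes to the
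other monomials, and for these we use Pommaret division inside the cell. Write
each monomial as a word in $x_1,\ldots,x_n$ with nondecreasing indices. The
Pommaret cone $P(w)$ is the set of monomials whose word begins with the word of
$w$. It is a box with corner $w$, and $P(1)=\M$.

\begin{definition}\label{scarf}{\em {\em Scarf division} $S$. For $u\in U$ put
$$B_S(u,U)=Z(u)\cap c(u)\,P\bigl(u/c(u)\bigr),$$
where $Z(u)$ and $c(u)$ are taken with respect to the ideal $C(U)$.}
\end{definition}

\begin{theorem}\label{division}
Scarf division is a noetherian, continuous and strongly constructive
involutive-like division. It satisfies (\ref{filter}), with equality, whenever
$C(V)=C(U)$. A set $U$ with $C(U)=I$ is $S$-involutive if and only if
$U\supseteq\Cor(I)$, and $\Cor(I)$ is the only such set whose boxes are pairwise
disjoint.
\end{theorem}
\begin{proof}
The set $B_S(u,U)$ is a box with corner $u$ which depends only on $u$ and
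$C(U)$. This gives the assertion about~(\ref{filter}). Different cells are
disjoint, and Pommaret cones are disjoint or nested, so $S$ is an
involutive-like division. The box of a corner is its whole cell, and a corner
lies in the box of no other monomial. This proves the last sentence of the
theorem, and with it noetherity.

Let $u\to v$, so that $v$ is an $S$-divisor of a non-multiplicative prolongation
$t$ of $u$. If $t\notin Z(u)$, then $Z(v)=Z(t)$ is earlier than $Z(u)$ by
Proposition~\ref{cells}. If $t\in Z(u)$, put $c=c(u)$. Then $t/c\notin P(u/c)$,
so the word $t/c$ arises from $u/c$ by inserting a letter in front of a letter
of larger index. Thus $t/c$, and hence its prefix $v/c$, precedes $u/c$ in
dictionary order. Along every arrow, therefore, either the cell becomes earlier,
or the cell is unchanged and the word becomes earlier. So there are no cycles.

Finally, let $w\in B_S(v,U)$ with $v\in U$ and $w\neq v$. Adjoining $w$ to $U$
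does not change the box of $v$. The box of $w$ meets that box and does not
contain $v$, so it is contained in it.
\end{proof}

\section{Janet-Like Division and Scarf Division}
\noindent
The proof of the next theorem uses the particular way in which the orderings
$<_i$ break ties.

\begin{theorem}\label{contain}
Let $U$ be a Janet-like involutive set for $I$. Then every Janet-like box of $U$
lies in a single cell of $I$, and $\Cor(I)\subseteq U$.
\end{theorem}
\begin{proof}
Let $t$ lie in the Janet-like box of $u\in U$, and let $(g_n,\ldots,g_1)$ be the
label of $t$. We claim that $c(t)$ divides $u$. Some element of $A$ divides $u$,
and hence $t$, so $\deg_n g_n\leq\deg_n u$ by Lemma~\ref{label}(i). It remains
to show that $\deg_k g_i\leq\deg_k u$ whenever $k<i$ and $g_i\neq\infty$.

Suppose that this fails for some $i$, and take the least $k<i$ for which it
does. Let $s$ be the monomial which has the exponents of $u$ at the indices less
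than $k$, and those of $g_i$ at the other indices. By the choice of $k$, $g_i$
divides $s$. So $s$ has a Janet-like divisor $v\in U$. Since
$$\deg_k u<\deg_k g_i\leq\deg_k t<e_k(u),$$
Lemma~\ref{prefix} shows that $\deg_l v=\deg_l u$ for $l\leq k$. In particular,
$$\deg_k v<\deg_k g_i,\qquad \deg_l v\leq\deg_l g_i\quad(l>k).$$
For $j\geq i$ the ordering $<_j$ begins by comparing $x_j,x_{j-1},\ldots,x_k$.
Therefore $v<_j g_i\leq_j g_j$ for all $j\geq i$. Furthermore
$\deg_l v\leq\deg_l t$ for all $l<i$: for $l\leq k$ because $u$ divides $t$, and
for $k<l<i$ because $g_i$ is an $i$-candidate. Any element of $A$ dividing $v$
inherits these inequalities. It is thus an $i$-candidate for $t$ which is
$<_i$-smaller than $g_i$, a contradiction.

So $c(t)$ divides $u$, and $u$ divides $t$. Since $Z(t)$ is a box, $u\in Z(t)$,
that is, $t\in Z(u)$. This is the first assertion. If $t$ is a corner, then
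$t=c(t)$, and hence $t=u\in U$.
\end{proof}
The difference between the two sets can be very large.

\begin{theorem}\label{gap}
For $k\geq2$ let $I_k$ be generated by the $m=n+\binom n2(k-1)$ monomials of
degree $k$ which involve at most two variables. Then $|\Cor(I_k)|=m$. For any
order of the variables, every Janet-like involutive set for $I_k$ has at least
$$\binom{\lfloor k/2\rfloor+1}{n-1}$$
elements. For fixed $n$ this number is of order $m^{n-1}$.
\end{theorem}
\begin{proof}
Let $t\in I_k$. We show that $c(t)=g_n$. Let $x_p$ be the variable of largest
index in $g_n$, and put $a=\deg_p g_n$. An entry $g_j\neq\infty$ with $j<n$
satisfies $g_j<_n g_n$ and $\deg_j g_j>\deg_j g_n$, which forces $j<p$.

For $i<p$ consider the generator $w_i=x_i^{k-a+1}x_p^{a-1}$. We have
$w_i<_n g_n$. For $i<j<n$ either $g_j=\infty$ or $\deg_j w_i=0<\deg_j g_j$.
Hence $w_i$ is an $i$-candidate. It follows that
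\begin{equation}\label{wi}
g_i\leq_i w_i,\qquad \deg_i t\leq k-a\qquad(i<p).
\end{equation}
Suppose that $i<p$ and that $g_i$ contains a variable $x_l$ with $l<i$. Then
$g_i=x_l^{k-e}x_i^e$, and $1\leq e\leq k-a$ by Lemma~\ref{label}(ii)
and~(\ref{wi}). Thus $\deg_l t\geq k-e\geq a$. Also $a<k$, so
$g_n=x_q^{k-a}x_p^a$ for some $q<p$. If $l\neq q$, then $x_l^ax_q^{k-a}$ is a
generator which divides $t$ and is $<_n$-smaller than $g_n$, which is
impossible. So $l=q$, and~(\ref{wi}) gives
$\deg_l g_i\leq\deg_l t\leq k-a=\deg_l g_n$. This proves $c(t)=g_n$, and hence
$\Cor(I_k)=A$.

The ideal is symmetric, so for the second assertion it suffices to treat the
given order of the variables. A monomial lies in $I_k$ if and only if two of its
$n$ exponents add up to at least $k$. Let $U$ be a Janet-like involutive set for
$I_k$. We claim that $U$ contains every monomial
$$t=x_1^{a_1}\cdots x_{n-1}^{a_{n-1}}x_n^{k-a_{n-1}},\qquad
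0\leq a_1<\cdots<a_{n-1}\leq k/2.$$
Let $u$ be the Janet-like divisor of $t$, and suppose that $u$ and $t$ first
differ at the index $j$. If $j=n$, then $u\notin I_k$, which is absurd. If
$j<n$, let $v$ be the Janet-like divisor of
$x_1^{a_1}\cdots x_j^{a_j}x_n^{k-a_j}\in I_k$. By Lemma~\ref{prefix}, $v$ has
the same first $j$ exponents as $u$. So $\deg_l v<a_j\leq k/2$ for all $l<n$,
and $\deg_n v\leq k-a_j$. Then $v\notin I_k$, again a contradiction. Counting
the monomials $t$ completes the proof.
\end{proof}

\section{Size of Involutive Monomial Sets}
\noindent
A {\em socle monomial} of a monomial ideal $J$ is a monomial $s\notin J$ such
that $x_js\in J$ for all $j$. We use the following result of Bayer, Peeva and
Sturmfels~\cite[Theorem 6.3]{BPS}: {\em a zero-dimensional monomial ideal with
$N>n$ minimal generators has fewer socle monomials than the cyclic $n$-polytope
with $N$ vertices has facets.} For $N=m+n$ this number of facets is
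$\Phi(m,n)+1$; see~\cite{Ziegler}.

\begin{theorem}\label{upper}
If $I$ has $m$ minimal generators, then $|\Cor(I)|\leq\Phi(m,n)$.
\end{theorem}
\begin{proof}
Let $\rho_j(w)\in\{1,\ldots,m\}$ be the position of $w$ when $A$ is sorted
increasingly by $<_j$, and let $\rho_j(\infty)=m+1$. Let $J$ be generated by
$x_1^{m+1},\ldots,x_n^{m+1}$ and the monomials
$\tilde w=\prod_j x_j^{\rho_j(w)}$, $w\in A$. None of these $m+n$ monomials
divides another. To a label assign the monomial
$$s=\prod_{j=1}^n x_j^{\rho_j(g_j)-1}.$$
This assignment is injective. By Lemma~\ref{label}(iv), $s\notin J$. If
$g_j=\infty$, then $x_j^{m+1}$ divides $x_js$. Otherwise $\tilde g_j$ divides
$x_js$, by Lemma~\ref{label}(iii). So $s$ is a socle monomial of $J$, and the
quoted result applies.
\end{proof}
For the lower bounds, let $\tau(I)$ be the number of terms of the polynomial
with integer coefficients
\begin{equation}\label{hilb}
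N_I=\prod_{i=1}^n(1-x_i)\sum_{t\in I}t
=\sum_{\emptyset\neq\sigma\subseteq A}(-1)^{|\sigma|-1}\lcm(\sigma).
\end{equation}
The second equality is inclusion--exclusion.

\begin{lemma}\label{tau}
If $L$ is an involutive-like division and $U$ is an $L$-involutive set for $I$,
then $|U|\geq2^{-n}\tau(I)$.
\end{lemma}
\begin{proof}
The maximal boxes of $U$ partition $I$. A box with corner $u$ contributes
$u\prod_{p_i<\infty}(1-x_i^{p_i})$ to $N_I$, and this has at most $2^n$ terms.
\end{proof}
We apply this to a sum of plane staircases, the usual example of a union of
orthants with many corners (cf.~\cite{LKF}).

\begin{theorem}\label{lower}
Let $r=\lfloor n/2\rfloor$ and $m\geq n$. There is a monomial ideal with $m$
minimal generators for which every involutive set, with respect to every
involutive-like division, has at least
$2^{-n}\bigl((2\lfloor m/r\rfloor)^r-1\bigr)$ elements.
\end{theorem}
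\begin{proof}
Write $m=m_1+\cdots+m_r$ with $m_j\geq\lfloor m/r\rfloor\geq2$. Let $I$ be the
sum of the ideals $J_j=(x_{2j-1},x_{2j})^{m_j-1}$. They involve disjoint sets of
variables, so $1-N_I=\prod_j(1-N_{J_j})$. The polynomial $N_{J_j}$ is the sum of
the $m_j$ generators of $J_j$ minus the $m_j-1$ least common multiples of
consecutive ones. Hence $\tau(I)=\prod_j(2m_j)-1$, and Lemma~\ref{tau} applies.
\end{proof}
Thus, for fixed $n$, the bound of Theorem~\ref{upper} is optimal up to a
constant factor. For a large class of ideals more is true. Following~\cite{BPS},
call $I$ {\em generic} if no variable has the same positive exponent in two
different minimal generators.

\begin{theorem}\label{generic}
If $I$ is generic, then $|\Cor(I)|\leq2^{2n-1}|U|$ for every involutive-like
division $L$ and every $L$-involutive set $U$ for $I$.
\end{theorem}
\begin{proof}
We may assume $1\notin I$. Given a label, let $\sigma$ be the set of its entries
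other than $\infty$, and let $s=\lcm(\sigma)$. By Lemma~\ref{label}(iii), each
$g_i\neq\infty$ is the $<_i$-greatest element of $\sigma$. Hence at most
$2^{n-1}$ labels give the same $\sigma$. It follows also that
$\deg_i s=\deg_i g_i>0$ if $i<n$ and $g_i\neq\infty$. Likewise, if $x_p$ is the
variable of largest index in $g_n$, then $\deg_p s=\deg_p g_n>0$, and $s$
contains no variable of larger index. By genericity, every subset of $A$ with
least common multiple $s$ contains $\sigma$.

Conversely, let $w\in A$ divide $s$. By Lemma~\ref{label}(iv), $g_i\leq_i w$ for
some $i$. Then $\deg_i w=\deg_i g_i$ if $i<n$, and $\deg_p w=\deg_p g_n$ if
$i=n$. In both cases $w=g_i$ by genericity. So $\sigma$ is the only subset of
$A$ with least common multiple $s$, and $s$ occurs in~(\ref{hilb}) with
coefficient $\pm1$. Therefore $|\Cor(I)|\leq2^{n-1}\tau(I)$, and
Lemma~\ref{tau} gives the result.
\end{proof}

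\section{Limits of the Original Axioms}
\noindent
We now justify the two departures from the axioms of~\cite{GB}. The need for
powers is the familiar motivation for Janet-like division, and it holds for all
divisions.

\begin{proposition}
If all non-multiplicative powers of $L$ are variables, then every $L$-involutive
set $U$ for $(x_1^d,x_2^d)$, $d\geq1$, has more than $d$ elements.
\end{proposition}
\begin{proof}
If one of the monomials $x_1^dx_2^j$, $0\leq j<d$, is missing from $U$, then its
$L$-divisor is another of them, and the box of that divisor contains
$x_1^dx_2^d$. The same holds for the monomials $x_1^jx_2^d$. A member of the
first family and a member of the second do not divide each other, so their boxes
are disjoint. Hence $U$ contains one whole family, as well as the generator
belonging to the other.
\end{proof}
The filter axiom has a cost even where powers play no part.

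\begin{theorem}\label{cost}
Let $n\geq4$, and let $L$ be any involutive-like division
satisfying~(\ref{filter}). There is an ideal $I$, minimally generated by a set
$A$ of $m=2\lfloor n/2\rfloor-1$ squarefree quadratic monomials, such that
\begin{enumerate}
\item[(i)] $\Cor(I)=A$, and all its $S$-non-multiplicative powers are variables;
\item[(ii)] every $L$-involutive set for $I$ has at least $m+(m-1)^2/8$ elements.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $r=\lfloor n/2\rfloor$, $X=\{x_1,\ldots,x_r\}$ and
$Y=\{x_{r+1},\ldots,x_{2r}\}$. For $x_p\in X$ and $x_q\in Y$ let $I_{pq}$ be
generated by
$$x_px\quad(x\in X\setminus\{x_p\}),\qquad x_px_q,\qquad
x_qy\quad(y\in Y\setminus\{x_q\}).$$
These three groups are listed in increasing order for $<_n$.

We first prove (i) for every $I_{pq}$. Let $t\in I_{pq}$. If $i<n$ and
$g_i\neq\infty$, then $x_i$ divides $g_i$ and does not divide $t$, by
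Lemma~\ref{label}(ii). So the corresponding non-multiplicative power is $x_i$.
To obtain $c(t)=g_n$, suppose that $g_i=x_lx_i$ with $l<i<n$. Then $x_l$ divides
$t$, and we must show that it divides $g_n$.

If $x_p$ divides $g_n$, then it divides $g_i$, since $g_i<_n g_n$. As $x_p$
divides $t$, we have $l=p$. Otherwise $g_n$ belongs to the third group. Then
$x_q$ divides $t$ and, by Lemma~\ref{label}(i), $x_p$ does not. So $l\neq p$.
The generator $x_px_q$ is a $p$-candidate, because $x_px_q<_n g_n$, and because
for $p<j<n$ with $g_j\neq\infty$ we have $j\neq q$ and hence $x_px_q<_j g_j$.
Since $x_px_q<_p x_lx_p$ for $l<p$, this excludes $i=p$. So $g_i$ also belongs
to the third group. As $x_q$ divides $t$, we get $l=q$. This proves (i).

For (ii), let $e$ be a product of two different variables of $X$, and $f$ a
product of two different variables of $Y$. The two $L$-boxes of the set
$\{e,f\}$ are disjoint, so one of them misses $ef$. Hence there is a variable
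$z$ such that either $z$ divides $f$ and $ez\notin B_L(e,\{e,f\})$, or $z$
divides $e$ and $fz\notin B_L(f,\{e,f\})$. Fix one such $z=z(e,f)$. Call $(e,f)$
{\em bad} for $(p,q)$ if $x_p$ divides $e$, $x_q$ divides $f$, and
$z(e,f)\notin\{x_p,x_q\}$. Each pair $(e,f)$ is bad for exactly two pairs
$(p,q)$. So for some $(p,q)$ the number of bad pairs is at least
$$\frac{2}{r^2}\binom r2^2=\frac{(r-1)^2}{2}=\frac{(m-1)^2}{8}.$$
Let $U$ be an $L$-involutive set for $I=I_{pq}$, and let $(e,f)$ be bad, say
with $z$ dividing $f$. The minimal generators $e$ and $f$ lie in $U$, so
$ez\notin B_L(e,U)$ by~(\ref{filter}). Since $z\neq x_q$, the only divisors of
$ez$ in $I$ are $e$ and $ez$. Hence $ez\in U$. This cubic monomial determines
both $e$ and $f=x_qz$. The other case is symmetric. Thus different bad pairs
give different elements of $U\setminus A$.
\end{proof}

\begin{remark}{\em There is also a version of Scarf division without powers.
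Split each cell by fixing the exponents which are bounded on it, and order the
pieces of a cell by decreasing degree of their corners. A multiple of a monomial
again lies in the same piece or in an earlier one. So Definition~\ref{scarf},
Theorem~\ref{division} and the algorithm of Sect.9 carry over with pieces in
place of cells, and now all non-multiplicative powers are variables. By
Theorem~\ref{contain}, each Janet box of a Janet involutive set lies in one
cell. Every exponent is constant or unbounded on such a box, so it lies in one
piece. The corners of the pieces therefore belong to every Janet involutive set
for the ideal. On the ideals $I_{pq}$ the pieces are the cells, so
Theorem~\ref{cost} holds for this version too.}
\end{remark}

\section{Involutivity Conditions}
\noindent
The passage to polynomials follows~\cite{GB,GBlike}; we include it for
completeness. Let $F$ be a finite set of nonzero polynomials with distinct
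leading monomials. The non-multiplicative prolongations of $f\in F$ are its
products with the non-multiplicative powers of $\lm(f)$ in $\lm(F)$. A product
$wf$, $w\in\M$, is {\em multiplicative} if $\lm(wf)\in B_L(\lm(f),\lm(F))$. Let
$\Sp_F$ be the linear span of the multiplicative products.

\begin{definition}{\em The set $F$ is {\em $L$-autoreduced} if the boxes of
$\lm(F)$ are pairwise disjoint and contain no non-leading monomial of an element
of $F$. It is an {\em $L$-basis} of $Id(F)$ if, in addition, $\Sp_F=Id(F)$.}
\end{definition}
If $F$ is $L$-autoreduced, then each monomial of $C_L(\lm(F))$ is the leading
monomial of exactly one multiplicative product. Hence every $p\in R$ is
congruent modulo $\Sp_F$ to a unique polynomial $NF_L(p,F)$ with no monomial in
$C_L(\lm(F))$. This normal form is linear in $p$. It is computed by subtracting
multiples of multiplicative products, and none of its monomials exceeds
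$\lm(p)$.

If $F$ is an $L$-basis, then $\lm(F)$ is an $L$-involutive set for the initial
ideal of $Id(F)$, so $F$ is a Gr\"obner basis. A monic element of $F$ with
leading monomial $u$ equals $u-NF(u)$, where $NF$ is the conventional normal
form modulo the ideal. In particular, it does not depend on $L$.

\begin{proposition}\label{local}
Let $L$ be continuous. An $L$-autoreduced set $F$ is an $L$-basis if and only if
all non-multiplicative prolongations of its elements lie in $\Sp_F$.
\end{proposition}
\begin{proof}
Necessity is clear. For sufficiency, suppose that $wf\notin\Sp_F$ for some
$w\in\M$ and $f\in F$. Among such pairs consider those for which $\lm(wf)$ is
least. By continuity we may choose one of them so that no other pair $(\bar w,g)$
among them has $\lm(f)\to\lm(g)$. The product $wf$ is not multiplicative, so
$wf=w'q$ for a monomial $w'$ and a non-multiplicative prolongation $q$ of $f$.
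By hypothesis $q$ is a linear combination of multiplicative products $vg$ with
$\lm(vg)\preceq\lm(q)$, and equality implies $\lm(f)\to\lm(g)$. By the choice of
$(w,f)$, every $w'vg$ lies in $\Sp_F$. Then so does $wf$, a contradiction.
\end{proof}

\section{Completion Algorithm}
\noindent
The following algorithm is modelled on algorithm {\bf InvolutiveBasis}
of~\cite{GB} and uses the same selection strategy. Since the cells depend on the
ideal generated by the leading monomials, the completion is restarted whenever
that ideal grows. Here $Autoreduce$ denotes conventional autoreduction.

\begin{tabbing}
\hspace{0.8cm}\=\hspace{0.5cm}\=\hspace{0.5cm}\=\hspace{0.5cm}\=\hspace{0.5cm}\=\kill
\>Algorithm {\bf ScarfBasis:}\\[0.1cm]
\>{\bf Input:} a finite set $F$ with $Id(F)\neq0$, an admissible ordering $\succ$\\
\>{\bf Output:} $G$, the monic $S$-basis of $Id(F)$\\
\>{\bf begin}\\
\>\>$H:=Autoreduce(F)$\\
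\>\>{\bf repeat}\\
\>\>\>$G:=H$;\ \ $restart:=false$\\
\>\>\>$Q:=$ the set of non-multiplicative prolongations of elements of $G$\\
\>\>\>{\bf while} $Q\neq\emptyset$ and not $restart$ {\bf do}\\
\>\>\>\>remove from $Q$ an element $q$ with the lowest $\lm(q)$\\
\>\>\>\>$h:=NF_S(q,G)$\\
\>\>\>\>{\bf if} $h\neq0$ and $\lm(h)=\lm(q)$ {\bf then}\\
\>\>\>\>\>$G:=G\cup\{h\}$\\
\>\>\>\>\>add the non-multiplicative prolongations of $h$ to $Q$\\
\>\>\>\>{\bf else if} $h\neq0$ {\bf then}\\
\>\>\>\>\>$H:=Autoreduce(H\cup\{h\})$;\ \ $restart:=true$\\
\>\>{\bf until} not $restart$\\
\>\>make the elements of $G$ monic\\
\>{\bf end}
\end{tabbing}

{\em Correctness.} Both $G$ and $H$ always generate $Id(F)$. Consider one pass
of the {\bf repeat}-loop, and let $I=C(\lm(H))$ at its start. We claim that the
following conditions hold before each step of the {\bf while}-loop and at the
end of the last pass.
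\begin{enumerate}
\item[(a)] The leading monomials of $G$ are distinct elements of $\Cor(I)$ and
generate $I$. All non-leading monomials of elements of $G$ lie outside $I$.
\item[(b)] Every non-multiplicative prolongation of an element of $G$ lies in
$Q$ or in $\Sp_G$.
\end{enumerate}
They hold initially, because $\lm(H)$ is the minimal generating set of $I$. By
(a), $G$ is $S$-autoreduced and its boxes are cells of $I$. So during the pass
these boxes do not change, and $\Sp_G$ can only grow.

Let $q$ be the selected prolongation. We show that every $t\in I$ with
$t\prec\lm(q)$ lies in $C_S(\lm(G))$. Among the elements $g\in G$ whose leading
monomial divides $t$, take the one with the earliest cell. If $t$ were not in
this cell, then $g$ would have a non-multiplicative prolongation $q'$ with
$\lm(q')$ dividing $t$. As $\lm(q')\prec\lm(q)$, condition (b) gives
$q'\in\Sp_G$. So $\lm(q')$ lies in the cell of some $g'\in G$. Then $\lm(g')$
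divides $t$, and by Proposition~\ref{cells} the cell of $g'$ is earlier than
that of $g$. This contradicts the choice of $g$.

Consequently all monomials of $h$ below $\lm(q)$ lie outside $I$. If $h=0$, then
$q\in\Sp_G$, and (a) and (b) persist. If $h\neq0$ and $\lm(h)=\lm(q)$, then the
cell of $\lm(h)$ is disjoint from $C_S(\lm(G))$. Its corner cannot then be lower
than $\lm(q)$, so it equals $\lm(h)$. After $h$ is adjoined we have $q\in\Sp_G$,
and again (a) and (b) persist. In the remaining case $\lm(h)\notin I$, and a new
pass begins. At the end of the last pass $Q=\emptyset$, so $G$ is an $S$-basis
by (b) and Proposition~\ref{local}.

\medskip
{\em Termination.} By (a) and Theorem~\ref{upper}, $|G|\leq\Phi(|H|,n)$
throughout a pass which starts from $H$. The exponent of $x_n$ is unbounded on
every cell, so the pass computes at most $(n-1)\Phi(|H|,n)$ involutive normal
forms. Autoreduction never shrinks the ideal generated by the leading monomials.
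Hence each restart strictly enlarges $I$, and by Dickson's lemma there are
finitely many passes.

\begin{theorem}\label{main}
Let $F$ be a finite set generating a nonzero ideal, let $\succ$ be any
admissible ordering, and let $m$ be the number of elements of the reduced
Gr\"obner basis of $Id(F)$. Then algorithm {\bf ScarfBasis} terminates and
returns the unique monic $S$-basis $G$ of $Id(F)$. Moreover:
\begin{enumerate}
\item[(i)] $G$ contains the reduced Gr\"obner basis and is contained in every
monic Janet-like, Janet, Thomas or Pommaret basis of $Id(F)$.
\item[(ii)] $|G|\leq\Phi(m,n)$. For fixed $n$ this is
$O(m^{\lfloor n/2\rfloor})$, and no involutive-like division admits a bound of
smaller order.
\item[(iii)] If the initial ideal of $Id(F)$ is generic, then
$|G|\leq2^{2n-1}|G'|$ for every involutive-like division $L$ and every $L$-basis
$G'$ of $Id(F)$.
\end{enumerate}
\end{theorem}
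\begin{proof}
Termination and correctness were shown above. Let $I$ be the initial ideal of
$Id(F)$. By Theorem~\ref{division} and Sect.8, any monic $S$-basis equals
$$\{\,u-NF(u)\mid u\in\Cor(I)\,\}.$$
This gives uniqueness and, since $A\subseteq\Cor(I)$, the first inclusion in
(i). The leading monomials of a Thomas or Pommaret basis form a Janet involutive
set, because on such a set every Thomas, respectively Pommaret, multiplicative
variable is Janet multiplicative \cite[Propositions 3.7 and 3.10]{GB}. Thus in
all four cases the leading monomials form a Janet-like involutive set for $I$,
and Theorem~\ref{contain} gives the second inclusion. Assertion (ii) follows
from Theorems~\ref{upper} and~\ref{lower}, and (iii) from
Theorem~\ref{generic}.
\end{proof}

\section{Conclusion}
\noindent
In a fixed number of variables, the best worst-case size that an involutive-like
division can achieve is of order $m^{\lfloor n/2\rfloor}$. Scarf division
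attains it, and its bases are never larger than Janet-like ones. It keeps the
features on which the method of Gerdt and Blinkov depends: a unique reductor for
each term, a linear normal form, and completion by non-multiplicative
prolongations.

Our bounds concern the size of the bases and the number of prolongations in a
pass. They do not bound the number of passes, and we make no claim about running
times in practice. Theorem~\ref{cost} shows that no division with the full
filter axiom matches Scarf division on all ideals. We do not know whether such a
division can still attain the exponent $\lfloor n/2\rfloor$ in the worst case.

\begin{thebibliography}{99}
\bibitem{Apel} J.~Apel, The theory of involutive divisions and an application to
Hilbert function computations, {\em J. Symbolic Comput.} 25 (1998) 683--704.

\bibitem{BPS} D.~Bayer, I.~Peeva, B.~Sturmfels, Monomial resolutions,
{\em Math. Res. Lett.} 5 (1998) 31--46. Numbering as in arXiv:alg-geom/9610012.

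\bibitem{Buch} B.~Buchberger, {\em Ein Algorithmus zum Auffinden der
Basiselemente des Restklassenringes nach einem nulldimensionalen Polynomideal},
PhD thesis, Innsbruck, 1965.

\bibitem{Ceria} M.~Ceria, Combinatorics of involutive divisions,
arXiv:1707.02452.

\bibitem{GB} V.P.~Gerdt, Yu.A.~Blinkov, Involutive bases of polynomial ideals,
{\em Math. Comput. Simulation} 45 (1998) 519--542. Numbering as in
arXiv:math/9912027.

\bibitem{GBmin} V.P.~Gerdt, Yu.A.~Blinkov, Minimal involutive bases,
{\em Math. Comput. Simulation} 45 (1998) 543--560.

\bibitem{GBlike} V.P.~Gerdt, Yu.A.~Blinkov, Janet-like monomial division;
Janet-like Gr\"obner bases, in: {\em Computer Algebra in Scientific Computing},
LNCS 3718, Springer, 2005, 174--183 and 184--195.

\bibitem{GBalex} V.P.~Gerdt, Yu.A.~Blinkov, Involutive division generated by an
antigraded monomial ordering, in: {\em Computer Algebra in Scientific
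Computing}, LNCS 6885, Springer, 2011, 158--174.

\bibitem{HOS} A.~Hashemi, M.~Orth, W.M.~Seiler, Recursive structures in
involutive bases theory, {\em J. Symbolic Comput.} 118 (2023) 32--68.

\bibitem{HPS} A.~Hashemi, H.~Parnian, W.M.~Seiler, Degree upper bounds for
involutive bases, {\em Math. Comput. Sci.} 15 (2021) 233--254.

\bibitem{Janet} M.~Janet, Sur les syst\`emes d'\'equations aux d\'eriv\'ees
partielles, {\em J. Math. Pures Appl.} 3 (1920) 65--151.

\bibitem{KRSV} H.~Kaplan, N.~Rubin, M.~Sharir, E.~Verbin, Efficient colored
orthogonal range counting, {\em SIAM J. Comput.} 38 (2008) 982--1011.

\bibitem{LKF} R.~Lacour, K.~Klamroth, C.M.~Fonseca, A box decomposition
algorithm to compute the hypervolume indicator, {\em Comput. Oper. Res.} 79
(2017) 347--360; arXiv:1510.01963.

\bibitem{Scarf} H.~Scarf, with T.~Hansen, {\em The Computation of Economic
Equilibria}, Yale University Press, 1973.

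\bibitem{Seiler} W.M.~Seiler, A combinatorial approach to involution and
$\delta$-regularity I, {\em Appl. Algebra Engrg. Comm. Comput.} 20 (2009)
207--259.

\bibitem{ZB} A.Yu.~Zharkov, Yu.A.~Blinkov, Involution approach to investigating
polynomial systems, {\em Math. Comput. Simulation} 42 (1996) 323--332.

\bibitem{Ziegler} G.M.~Ziegler, {\em Lectures on Polytopes}, Springer, 1995.
\end{thebibliography}
\end{document}
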